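\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\widehat{\varepsilon}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}

\begin{document}
\title{Sample Complexities of Estimating Gumbel--Max Watermark Proportions: A Short Proof with the Exact Exponent}
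\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much text is needed to estimate the fraction of a document that carries a Gumbel--max watermark, when the next-token distributions are unknown and have no entry above $1-\Delta$? Chai and Wang gave upper and lower bounds for a verifier who sees only pivotal statistics and for one who sees the full pseudorandom vectors. We give short, self-contained proofs of all four bounds. For pivotal statistics, one contour integral gives the estimator and another gives the hard instances, so neither polynomial approximation nor moment matching is needed. The argument also closes the gap between their exponents: with $N$ pivots and failure probability $\delta\le 1/2$, the minimax error is $1\wedge(\log(2/\delta)/N)^{(2/\pi)\arctan\sqrt{\Delta}}$ up to universal constant factors.
\end{abstract}
\tableofcontents

\section{Introduction}
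A document written with the help of a large language model (LLM) usually contains both human and machine tokens. If the model is watermarked, a verifier can try to measure the share of the latter. Chai and Wang~\cite{CW26} studied the sample complexity of this task for the Gumbel--max watermark~\cite{Aar23}. This paper gives a simpler route to their results.

Let $\cW$ be a finite token alphabet. Given a next-token prediction (NTP) distribution $P=(p_w)_{w\in\cW}$ and a vector $u\in(0,1)^{\cW}$, the Gumbel--max decoder returns
\[
 \cS(u,P)=\argmax_{w:\,p_w>0}\frac{\log u_w}{p_w}.
\]
In the mixture model of~\cite{LWH25,CW26}, the pairs $(U_t,w_t)$, $t=1,\dots,N$, are independent, with
\[
 U_t\sim \mathrm{Unif}(0,1)^{\otimes\abs{\cW}},\qquad w_t\mid U_t\sim(1-\eps)P_t+\eps\,\delta_{\cS(U_t,P_t)}.
\]
The estimand is the watermark proportion $\eps\in[0,1]$. Nothing is known about $P_1,\dots,P_N$ except that their entries are at most $1-\Delta$, for a given $\Delta\in(0,1)$. There are two observation regimes.
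\begin{enumerate}
 \item \textbf{Full observation.} The verifier knows $\cW$ and sees every pair $(U_t,w_t)$.
 \item \textbf{Reduction to pivotal statistics.} The verifier sees only the pivots $Y_t=U_{t,w_t}$, and the alphabet may have any finite size.
\end{enumerate}
The variables $-(\log U_w)/p_w$ are independent exponentials with rates $p_w$. Their minimum is therefore standard exponential and independent of the minimizer, which has law $P$. Writing $b_s(y)=sy^{s-1}$ for the $\mathrm{Beta}(s,1)$ density, it follows that $Y_t$ has density
\begin{equation}\label{eq:mixture}
 (1-\eps)\,b_1+\eps\, g_{P_t},\qquad\text{where}\quad b_1\equiv1,\quad g_P=\sum_{w:\,p_w>0}p_w\,b_{1/p_w}.
\end{equation}

\subsection{Main Results}
Fix a failure probability $\delta\in(0,1)$, and put
\begin{equation}\label{eq:n}
 L=\log(2/\delta),\qquad n=1\vee\frac NL,\qquad \kappa=\frac2\pi\arctan\sqrt\Delta .
\end{equation}
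Theorems~\ref{thm:up-pivot}--\ref{thm:low-full} below imply the four theorems of~\cite{CW26} with the same numbers, over their whole parameter ranges.

\paragraph{Pivotal reduction has exponent exactly $\kappa$.}
We show that error $6n^{-\kappa}$ is attainable and that error below $(1-\delta)^2n^{-\kappa}/96$ is not. For $\delta\le1/2$ and accuracy $\tau<1/384$, the sample complexity thus lies between
\[
 L\,(384\tau)^{-1/\kappa}\qquad\text{and}\qquad \bigl\lceil L\,(6/\tau)^{1/\kappa}\bigr\rceil .
\]
The upper rate is due to~\cite{CW26}. The lower bound there has an exponent of the same order $\sqrt\Delta$ with a different constant, and the exact exponent is left open.

The upper bound in~\cite{CW26} uses Laguerre polynomials, an identity between two Gram matrices, the dilation and Taylor truncation of an extremal function, and median-of-means. We apply Mellin inversion directly to the extremal function and average the clipped scores. The lower bound in~\cite{CW26} obtains a moment-matching measure from Chebyshev extremality and the Hahn--Banach, Riesz and Carath\'eodory theorems. It then needs a Laguerre expansion, a rounding of the atoms to rationals, and a separate argument for large $\Delta$. We write down one explicit mixture, valid for every $\Delta$, and evaluate it by a single residue.

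\paragraph{Full observation uses the same testing lemma.}
Here the minimax error is of order $1\wedge(n\Delta^{\abs{\cW}-1})^{-1/2}$ for a fixed alphabet and $\delta\le1/2$. We keep the estimator of~\cite{CW26}, whose analysis is already short, and their family of hard NTP distributions. A pairing argument replaces their case-by-case density computation. Both lower bounds then follow from Lemma~\ref{lem:testing}. That lemma also covers $\delta\ge1/2$, which a test between two hypotheses cannot reach.

\subsection{Related Work}
\paragraph{Gumbel--max watermarks and their proportions.}
Detection from pivots is studied in~\cite{Aar23,LRW25,Lat26}, and proportion estimation with auxiliary watermarked samples in~\cite{LWH25}. Later papers treat localization~\cite{BCL26}, tests of local proportions~\cite{WBRC26} and simultaneous confidence bounds~\cite{HZSX26}. The closest work is~\cite{CW26}, and we know of no other proof of its theorems. We invoke none of its results, but we take several ideas from it. The function $F$ in Appendix~\ref{apdx:score} is its extremal function, up to normalization and a change of variable. The plan of perturbing a prior by a nearly uniform signed mixture, with Beta densities expressed through the $g_P$, also comes from~\cite{CW26}, as do both constructions for full observation.

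\paragraph{Transform methods and analytic continuation.}
Fourier estimators of a null proportion appear in~\cite{CJ10}. The duality between linear estimators and testing lower bounds is developed in~\cite{DL91,PSW17,PW19}, the last two with complex-analytic tools. It explains why one change of variable can serve both bounds, although we use no duality theorem. Brown and Grabovsky~\cite{BG24} found the exponent $(2/\pi)\arcsin(1/x_0)$ for extrapolating a completely monotone function from $[0,1]$ to $x_0$, by diagonalizing an integral operator. At $x_0=(1+\Delta)/(1-\Delta)$ this equals $1-2\kappa$. Damping part of a Cauchy integral by an exponential factor, as in Lemma~\ref{lem:contour}, is a device of Carleman, Goluzin and Krylov; see~\cite{Aiz93}. Our clipped mean is a variant of Catoni's estimator~\cite{Cat12}. The recursion in Lemma~\ref{lem:pierce} is that of the Pierce expansion~\cite{Pie29,Sha86}, and the NTP distributions it produces have the least favorable form found in~\cite{LRW25}.

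\subsection{Paper Organization}
Sections~\ref{sec:up-pivot} and~\ref{sec:up-full} give the two estimators, and Section~\ref{sec:lower} gives the two lower bounds. Section~\ref{sec:discussion} contains further remarks. The appendices hold the remaining proofs and state the two textbook inequalities that we use.

\subsection{Notation}
As in~\cite{CW26}, $\cP_\Delta^{\cW}$ is the set of distributions on $\cW$ with all entries at most $1-\Delta$, and $\cP_\Delta^{\ge2}$ is the set of finitely supported distributions on the positive integers with the same property. We write $k=\abs{\cW}$. In addition to~\eqref{eq:n}, set
\[
 \theta=\pi\kappa\in(0,\pi/2),\qquad \nu=\frac{\log n}{\pi},\qquad \Psi(\zeta)=\frac12+\frac{\cosh\zeta}{2\cos\theta}.
\]
Then $e^{\nu\theta}=n^\kappa$ and $e^{\nu\pi/2}=\sqrt n$. Since $\cos\theta=(1-\Delta)/(1+\Delta)$, we have
\begin{equation}\label{eq:Psi}
 \Psi(\im\theta)=1,\qquad \Psi(\bbR)=\Bigl[\frac1{1-\Delta},\infty\Bigr),\qquad \Psi\Bigl(x+\frac{\im\pi}2\Bigr)=\frac12+\im\,\frac{\sinh x}{2\cos\theta}.
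\end{equation}
So the point $\im\theta$ represents the uniform component of~\eqref{eq:mixture}, and the real line represents the possible watermarked components.

\section{Estimation under Pivotal Statistics Reduction}\label{sec:up-pivot}
We begin with the pivotal upper bound.\footnote{The exponent printed in Theorem~1 of~\cite{CW26} has a stray minus sign. The bound proved there is $1\wedge C(\log(e/\delta)/N)^{\kappa}$, which Theorem~\ref{thm:up-pivot} gives with $C=6$.}

\begin{Theorem}\label{thm:up-pivot}
For all $\Delta,\delta\in(0,1)$ and $N\ge1$, some estimator $\heps$ based on $Y_1,\dots,Y_N$ satisfies
\[
 \sup_{\eps\in[0,1],\ \{P_t\}\subset\cP_\Delta^{\ge2}}\bbP\bigl(\abs{\heps-\eps}>1\wedge6n^{-\kappa}\bigr)\le\delta .
\]
\end{Theorem}

We need a score whose mean is large under the uniform law and bounded under every watermarked component.

\begin{Lemma}\label{lem:score}
If $n\ge3$, there is a function $h:(0,1)\to\bbR$ such that
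\[
 \int_0^1h=\cosh(\nu\theta),\qquad \abs*{\int_0^1h\,b_s}\le1\ \ \text{for } s\ge\frac1{1-\Delta},\qquad \int_0^1h^2b_s\le n\ \ \text{for } s\ge1 .
\]
\end{Lemma}
The score is the integral~\eqref{eq:h} in Appendix~\ref{apdx:score}, where the lemma is proved.

\begin{proof}[Proof of Theorem~\ref{thm:up-pivot}]
If $n<3$, then $6n^{-\kappa}>1$ and any $[0,1]$-valued estimator will do. So let $n=N/L\ge3$. With $\psi(x)=(-1)\vee x\wedge1$, define
\[
 T=\frac1L\sum_{t=1}^N\psi\Bigl(\frac{h(Y_t)}n\Bigr),\qquad \heps=0\vee\Bigl(1-\frac T{\cosh(\nu\theta)}\Bigr)\wedge1 .
\]
Let $m=N^{-1}\sum_t\E h(Y_t)$. By~\eqref{eq:mixture} and Lemma~\ref{lem:score}, $\abs{m-(1-\eps)\cosh(\nu\theta)}\le1$ and $\E h(Y_t)^2\le n$. Since $e^{\pm\psi(x)}\le1\pm x+x^2$ for all real $x$,
\[
 \E e^{\pm LT}\le\prod_{t=1}^N\exp\Bigl(\frac{\pm\E h(Y_t)+1}{n}\Bigr)=e^{\pm Lm+L}.
\]
Markov's inequality gives $\bbP(\abs{T-m}>2)\le2e^{-L}=\delta$. Outside this event, $\abs{\heps-\eps}\le3/\cosh(\nu\theta)\le6n^{-\kappa}$.
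\end{proof}

\section{Estimation with Full Observation}\label{sec:up-full}
The estimator and argument of this section are those of~\cite{CW26}, and are included for completeness. Put $X_{t,v}=-\log U_{t,v}$ and
\begin{equation}\label{eq:count}
 B_t=\indi\Bigl\{X_{t,w_t}>(1-\Delta)\sum_{v\in\cW}X_{t,v}\Bigr\},\qquad \heps=0\vee\Bigl(1-\frac{\sum_tB_t}{N\Delta^{k-1}}\Bigr).
\end{equation}

\begin{Theorem}\label{thm:up-full}
For all $k\ge2$, $\Delta\in(0,1-1/k]$, $\delta\in(0,1)$ and $N\ge1$, the estimator~\eqref{eq:count} satisfies
\[
 \sup_{\eps\in[0,1],\ \{P_t\}\subset\cP_\Delta^{\cW}}\bbP\Biggl(\abs{\heps-\eps}>1\wedge\sqrt{\frac{4L}{N\Delta^{k-1}}}\Biggr)\le\delta .
\]
\end{Theorem}
\begin{proof}
Drop the index $t$. A watermarked token $w$ satisfies $p_vX_w\le p_wX_v$ for every $v$, and summing over $v$ gives $B=0$. A non-watermarked token is independent of the standard exponentials $X_v$, so in that case $\bbP(B=1\mid w)=\prod_{v\ne w}\E e^{-X_v(1-\Delta)/\Delta}=\Delta^{k-1}$. Hence the $B_t$ are independent with mean $(1-\eps)\Delta^{k-1}$. For $\tau\le1$, Bernstein's inequality (Lemma~\ref{lem:bernstein}) gives $\bbP(\abs{\heps-\eps}>\tau)\le2\exp(-N\Delta^{k-1}\tau^2/4)$. As the error never exceeds $1$, the theorem follows.
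\end{proof}

\section{Information-Theoretic Lower Bounds}\label{sec:lower}
We treat both regimes together. Let $\mu$ be the uniform probability measure on the space of one observation, which is $(0,1)$ or $(0,1)^{\cW}\times\cW$, and let $\norm{\cdot}$ be the norm of $L^2(\mu)$. Call a prior $\Lambda$ on the NTP class \emph{balanced} if a non-watermarked observation with $P\sim\Lambda$ has law $\mu$. Under pivotal reduction every prior is balanced. Under full observation every prior invariant under permutations of $\cW$ is balanced. Let $g_\Lambda$ be the $\mu$-density of a watermarked observation with $P\sim\Lambda$, and put
\[
 \cA=\bigl\{\alpha_+g_{\Lambda_+}-\alpha_-g_{\Lambda_-}:\ \Lambda_\pm\text{ balanced},\ \alpha_\pm\ge0,\ \alpha_++\alpha_-\le1\bigr\}.
\]
Mixtures of balanced priors are balanced. Collecting positive and negative terms therefore shows that $\cA$ contains every signed mixture of such densities with total absolute weight at most $1$. To prove a lower bound, it suffices to find a constant function close to $\cA$.

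\begin{Lemma}\label{lem:testing}
In either regime, suppose that $f\in\cA$ and a constant $a>0$ satisfy $\norm{f-a}\le n^{-1/2}$. Then
\[
 \inf_{\heps}\ \sup_{\eps,\{P_t\}}\ \bbP\Bigl(\abs{\heps-\eps}\ge\frac{(1-\delta)^2}{24}\,a\Bigr)>\delta .
\]
\end{Lemma}
\begin{proof}
Write $f=\alpha_+g_+-\alpha_-g_-$ with $g_\pm=g_{\Lambda_\pm}$, and let $\eta=\int(a-f)\dif\mu=a-\alpha_++\alpha_-$. Then $\abs\eta\le n^{-1/2}\le1$ and $a\le2$. For $0\le\lambda\le1/4$, the three coefficients of
\[
 q_\lambda=\bigl(\tfrac12-\lambda a\bigr)+\bigl(\tfrac14+\lambda\alpha_++\lambda\eta\bigr)g_++\bigl(\tfrac14-\lambda\alpha_-\bigr)g_-
\]
are nonnegative and sum to $1$. So if $\eps=\frac12+\lambda a$ and the $P_t$ are drawn independently from the corresponding mixture of $\Lambda_+$ and $\Lambda_-$, the observations are i.i.d.\ with density $q_\lambda$. Call their joint law $Q_\lambda$. From $q_\lambda-q_0=\lambda(f-a+\eta g_+)$ and $q_0\ge\frac12\vee\frac14g_+$ we get
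\[
 \int\frac{(q_\lambda-q_0)^2}{q_0}\dif\mu\le2\lambda^2\bigl(2\norm{f-a}^2+4\eta^2\bigr)\le\frac1n .
\]
By Cauchy--Schwarz, $Q_\lambda(D)^2\le(1+1/n)^NQ_0(D)\le(2/\delta)\,Q_0(D)$ for every event $D$.

Let $K=\floor{3/(1-\delta)^2}$ and $\lambda_j=j/(4K)$ for $0\le j\le K$. Given $\heps$, let $r$ be the supremum in the statement. The events $D_j=\{\abs{\heps-\frac12-\lambda_ja}<a/(8K)\}$ are disjoint, and $Q_{\lambda_j}(D_j)\ge1-r$. Hence
\[
 K(1-r)^2\le\frac2\delta\sum_{j=1}^KQ_0(D_j)\le\frac2\delta\,Q_0(D_0^c)\le\frac{2r}\delta .
\]
The inequality $K(1-r)^2\le 2r/\delta$ passes to the infimum over $\heps$. It fails for $r\le\delta$, because $K(1-\delta)^2>2$.
\end{proof}

\subsection{Lower Bound under Pivotal Statistics Reduction}
\begin{Theorem}\label{thm:low-pivot}
For all $\Delta,\delta\in(0,1)$ and $N\ge1$, estimators based on $Y_1,\dots,Y_N$ satisfy
\[
 \inf_{\heps}\ \sup_{\eps\in[0,1],\ \{P_t\}\subset\cP_\Delta^{\ge2}}\bbP\Bigl(\abs{\heps-\eps}\ge\frac{(1-\delta)^2}{96}\,n^{-\kappa}\Bigr)>\delta .
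\]
\end{Theorem}
Since $n\le2N$ and $\kappa\le\frac12\wedge\sqrt\Delta$, this contains the bound $c_\delta N^{-\{(1/2)\wedge c\sqrt\Delta\}}$ of~\cite{CW26}. The proof has two steps. First, an oscillating mixture of watermarked Beta components is nearly constant.

\begin{Lemma}\label{lem:contour}
Let
\[
 \gamma(x)=\frac{\sin2\theta}{\pi(\cosh2x-\cos2\theta)},\qquad f(y)=\int_\bbR b_{\Psi(x)}(y)\cos(\nu x)\,\gamma(x)\dif x .
\]
Then $\gamma>0$ on $\bbR$, $\int_\bbR\gamma\le1$, and $\norm{f-n^{-\kappa}}\le n^{-1/2}$.
\end{Lemma}

Second, each of these components is an exact signed combination of the densities $g_P$.

\begin{Lemma}\label{lem:pierce}
For every $s\ge1/(1-\Delta)$ we have $b_s=\sum_jc_j\,g_{P^{(j)}}$ with $P^{(j)}\in\cP_\Delta^{\ge2}$ and $\sum_j\abs{c_j}\le4$, where $c_j$ and $P^{(j)}$ are Borel functions of $s$.
\end{Lemma}
The lemmas are proved in Appendices~\ref{apdx:contour} and~\ref{apdx:pierce}.

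\begin{proof}[Proof of Theorem~\ref{thm:low-pivot}]
By~\eqref{eq:Psi} and the two lemmas, $f$ is a signed mixture of the $g_P$, $P\in\cP_\Delta^{\ge2}$, with total absolute weight at most $4$. Apply Lemma~\ref{lem:testing} to $f/4\in\cA$ and $a=n^{-\kappa}/4$.
\end{proof}

\subsection{Lower Bound with Full Observation}
\begin{Theorem}\label{thm:low-full}
For all $k\ge2$, $\Delta\in(0,1-1/k]$, $\delta\in(0,1)$ and $N\ge1$, estimators based on the pairs $(U_t,w_t)$ satisfy
\[
 \inf_{\heps}\ \sup_{\eps\in[0,1],\ \{P_t\}\subset\cP_\Delta^{\cW}}\bbP\Biggl(\abs{\heps-\eps}\ge\frac{(1-\delta)^2}{24\sqrt{2^{k-1}k!}}\Bigl(1\wedge\frac1{\sqrt{n\Delta^{k-1}}}\Bigr)\Biggr)>\delta .
\]
\end{Theorem}
This time the nearly constant function comes from inclusion--exclusion, as shown in Appendix~\ref{apdx:pairing}.

\begin{Lemma}\label{lem:pairing}
Under full observation with $\Delta\le1/2$, some $f\in2^{k-1}\cA$ satisfies $\norm{f-1}^2\le k!\,(2\Delta)^{k-1}$.
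\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:low-full}]
Let $a=(2^{k-1}k!)^{-1/2}\bigl(1\wedge(n\Delta^{k-1})^{-1/2}\bigr)$, and note that $a\le2^{1-k}$. If $\Delta\le1/2$, the function of Lemma~\ref{lem:pairing} has $af\in\cA$ and $\norm{af-a}\le n^{-1/2}$. If $\Delta>1/2$, then $0\in\cA$ and $\norm{0-a}\le n^{-1/2}$. Lemma~\ref{lem:testing} applies in both cases.
\end{proof}

\section{Discussion}\label{sec:discussion}
\paragraph{Comparing the regimes on one alphabet.}
Like its counterpart in~\cite{CW26}, Theorem~\ref{thm:low-pivot} allows arbitrarily large alphabets, whereas Theorem~\ref{thm:up-full} fixes the alphabet. The following variant, proved in Appendix~\ref{apdx:three} and not used above, shows that the loss from pivotal reduction persists on a common parameter class.

\begin{Claim}\label{clm:three}
If $\Delta\le1/2$ and $\abs{\cW}\ge3$, Theorem~\ref{thm:low-pivot} holds with $\cP_\Delta^{\cW}$ in place of $\cP_\Delta^{\ge2}$ and $120$ in place of $96$.
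\end{Claim}

\paragraph{Growing alphabets.}
Theorems~\ref{thm:up-full} and~\ref{thm:low-full} still differ by a factor depending on $\abs{\cW}$. We do not determine the sharp dependence on the alphabet size under full observation.

\appendix
\section{Remaining Proof for the Upper Bounds}
\subsection{Proof of Lemma~\ref{lem:score}}\label{apdx:score}
\begin{proof}
On the strip $\abs{\Im\zeta}<\pi$, the map $\Psi$ identifies only $\zeta$ with $-\zeta$, and $\Psi'$ vanishes only at $0$. Since cosine is even,
\[
 F(\Psi(\zeta))=\cos(\nu\zeta)
\]
defines a holomorphic function $F$ on the image of the strip, the singularity at $\Psi(0)$ being removable. The half-plane $\Re z\ge1/2$ is the image of $\abs{\Im\zeta}\le\pi/2$, so $\abs F\le A:=\cosh(\nu\pi/2)$ there. By~\eqref{eq:Psi}, $F(1)=\cosh(\nu\theta)$, and $\abs{F(s)}\le1$ for $s\ge1/(1-\Delta)$. Define
\begin{equation}\label{eq:h}
 h(y)=\frac1{2\pi\im}\int_{c-\im\infty}^{c+\im\infty}y^{-z}\,\frac{F(z)}{z^2}\dif z .
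\end{equation}
The integral converges absolutely, and by Cauchy's theorem it does not depend on $c\ge1/2$. It is real because $F(\bar z)=\overline{F(z)}$.

Let $s\ge1$. For the mean, take $c=1/2$. By Fubini's theorem and the identity $\int_0^1y^{-z}b_s(y)\dif y=s/(s-z)$,
\[
 \int_0^1h\,b_s=\frac1{2\pi\im}\int_{1/2-\im\infty}^{1/2+\im\infty}\frac{s\,F(z)}{(s-z)z^2}\dif z=\frac{F(s)}s ,
\]
where we closed the contour to the right, the integrand being $O(\abs z^{-3})$. This gives the first two assertions. For the second moment, take $c=s/2$. Plancherel's theorem (Lemma~\ref{lem:plancherel}) gives
\[
 \int_0^1h^2b_s\le\frac s{2\pi}\int_\bbR\frac{A^2\dif\omega}{(s^2/4+\omega^2)^2}=\frac{2A^2}{s^2}\le1+\frac{n+1/n}2\le n. \qedhere
\]
\end{proof}

\section{Remaining Proofs for the Lower Bounds}
\subsection{Proof of Lemma~\ref{lem:contour}}\label{apdx:contour}
\begin{proof}
The function $\gamma$ is positive on $\bbR$ and negative on $\bbR+\im\pi/2$. In the closed strip between these lines it decays like $e^{-2\abs{\Re\zeta}}$, and its only pole is at $\im\theta$, with residue $1/(2\pi\im)$. Hence
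\[
 \int_\bbR G\gamma=G(\im\theta)+\int_{\bbR+\im\pi/2}G\gamma
\]
for every entire function $G$ that is $O(e^{\abs{\Re\zeta}})$ in the strip. The choice $G=1$ gives $\int_\bbR\gamma\le1$.

Now fix $y\in(0,1)$ and take $G(\zeta)=\Psi(\zeta)\,y^{\Psi(\zeta)-1}e^{\im\nu\zeta}$, which is allowed because $\Re\Psi\ge1/2$ in the strip. The left side is $f(y)$, since $\Psi$ and $\gamma$ are even, and $G(\im\theta)=n^{-\kappa}$. On the upper line $\zeta=x+\im\pi/2$, substitute $\omega=\sinh x/(2\cos\theta)$, so that $\Psi=\frac12+\im\omega$. The identity $\cosh2\zeta-\cos2\theta=8\cos^2\theta\;\Psi(\Psi-1)$ gives $\Psi\gamma=\tan\theta/(4\pi(\Psi-1))$, and therefore
\[
 f(y)-n^{-\kappa}=\frac1{\sqrt{ny}}\cdot\frac1{2\pi}\int_\bbR y^{\im\omega}\,\frac{e^{\im\nu x}\sin\theta}{(\im\omega-\frac12)\cosh x}\dif\omega .
\]
The factor multiplying $y^{\im\omega}$ is integrable, and its modulus is at most $(\omega^2+1/4)^{-1/2}$. By Lemma~\ref{lem:plancherel},
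\[
 \norm{f-n^{-\kappa}}^2\le\frac1{2\pi n}\int_\bbR\frac{\dif\omega}{\omega^2+1/4}=\frac1n. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pierce}}\label{apdx:pierce}
\begin{proof}
Write $e_p(y)=y^{1/p-1}\in[0,1]$ and $e_0=0$, so that $g_P=\sum_we_{p_w}$. Start from $p_0=1/s$. As long as $p_j>0$, divide with remainder:
\[
 1=m_jp_j+p_{j+1},\qquad m_j=\floor{1/p_j},\qquad 0\le p_{j+1}<p_j .
\]
Let $P^{(j)}\in\cP_\Delta^{\ge2}$ have $m_j$ entries $p_j$ and one entry $p_{j+1}$. Then $e_{p_j}=(g_{P^{(j)}}-e_{p_{j+1}})/m_j$. Since $p_1<p_0$ and $p_0+p_1\le1$, we have $p_1<1/2$. Thus $m_0p_0>1/2$, and $m_j\ge2$ for $j\ge1$. The iteration therefore stops or has a remainder tending to zero uniformly, and it yields
\[
 b_s=\frac{e_{p_0}}{p_0}=\sum_{j\ge0}\frac{(-1)^j}{p_0\,m_0m_1\cdots m_j}\,g_{P^{(j)}} .
\]
The absolute values of the coefficients sum to at most $2\sum_{j\ge0}2^{-j}=4$. Every step is a Borel function of $s$.
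\end{proof}

\subsection{Proof of Lemma~\ref{lem:pairing}}\label{apdx:pairing}
\begin{proof}
Let $\beta=\Delta/(1-\Delta)\le1\wedge2\Delta$. For $v\in\cW$ and $S\subseteq\cW\setminus\{v\}$, let $P^{v,S}$ be proportional to $1$ at $v$, to $\beta$ on $S$, and to $0$ elsewhere. If $S\ne\emptyset$, its entries are at most $1/(1+\beta)=1-\Delta$. Its watermarked $\mu$-density is $kI_{v,S}$, where $I_{v,S}(u,w)=\indi\{\cS(u,P^{v,S})=w\}$. For $1\le j\le k-1$, a uniform choice of $(v,S)$ with $\abs S=j$ gives a balanced prior $\Lambda_j$. Put
\[
 f=\sum_{j=1}^{k-1}(-1)^{j+1}\binom{k-1}jg_{\Lambda_j}\in2^{k-1}\cA .
\]
Since $\sum_vI_{v,\emptyset}=1$, we have
\[
 1-f=\sum_{v\in\cW}\ \sum_{S\subseteq\cW\setminus\{v\}}(-1)^{\abs S}I_{v,S} .
\]
Ignore the null set of $u$ with ties. Given $v$, let $v'$ be the token of $\cW\setminus\{v\}$ with the smallest coordinate of $u$, and pair each $S\not\ni v'$ with $S\cup\{v'\}$. If $S\ne\emptyset$, then $v'$ loses to every member of $S$, so adding it does not change the decoded token and the pair cancels. The inner sum is thus $I_{v,\emptyset}-I_{v,\{v'\}}$. This has modulus at most $1$ and vanishes unless $u_{v'}>u_v^\beta$. As $u_v^\beta\ge u_v$, that can happen for at most one $v$. Hence
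\[
 \norm{f-1}^2\le k\int_0^1(1-r^\beta)^{k-1}\dif r\le k\int_0^1(-\beta\log r)^{k-1}\dif r=k!\,\beta^{k-1}. \qedhere
\]
\end{proof}

\subsection{Proof of Claim~\ref{clm:three}}\label{apdx:three}
\begin{proof}
With $e_p$ as in Appendix~\ref{apdx:pierce} and $r=\frac12-p$,
\[
 2e_p=\begin{cases}
 2g_{(p,r,1/2)}-g_{(2p,r,r)}-g_{(1/2,1/2,0)}+e_{2p},&0\le p\le1/4,\\
 g_{(p,p,1-2p)}-e_{1-2p},&1/4<p\le1/2.
 \end{cases}
\]
All indices on the right lie in $[0,1/2]$. Iterating expresses $e_p$, for $p\le1/2$, through the $g_P$ with $P\in\cP_\Delta^{\cW}$, with total absolute weight at most $4$. For $1/2<p\le1-\Delta$, the identity $e_p=g_{(p,1-p,0)}-e_{1-p}$ gives weight at most $5$. Finally, $b_s=s\,e_{1/s}$ and
\[
 \int_\bbR\Psi\gamma=\frac{\sin\theta}{2\pi}\int_\bbR\frac{\dif x}{\cosh x-\cos\theta}=1-\frac\theta\pi\le1 .
\]
So the function $f$ of Lemma~\ref{lem:contour} has $f/5\in\cA$, where $\cA$ is now formed from priors on $\cP_\Delta^{\cW}$. The proof of Lemma~\ref{lem:testing} works for any NTP class, and we apply it with $a=n^{-\kappa}/5$.
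\end{proof}

\section{Auxiliary Results}
The first statement is Plancherel's theorem~\cite[Chapter~9]{Rud87} after substituting $y=e^{-x}$ and discarding the range $y>1$. The second is a special case of Bernstein's inequality~\cite[Chapter~2]{BLM13}.

\begin{Lemma}\label{lem:plancherel}
For $\varphi\in L^1(\bbR)\cap L^2(\bbR)$,
\[
 \int_0^1\abs*{\frac1{2\pi}\int_\bbR y^{\pm\im\omega}\varphi(\omega)\dif\omega}^2\,\frac{\dif y}y\le\frac1{2\pi}\int_\bbR\abs{\varphi(\omega)}^2\dif\omega .
\]
\end{Lemma}

\begin{Lemma}\label{lem:bernstein}
If $Z$ is a sum of independent Bernoulli variables with $\E Z\le M$, then for every $x>0$,
\[
 \bbP(\abs{Z-\E Z}>x)\le2\exp\Bigl(-\frac{x^2}{2M+2x/3}\Bigr).
\]
\end{Lemma}

\end{document}
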